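\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\FF}{\mathbb F}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ecc}{ecc}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Distant matrices in a commuting graph]
{Distant matrices in the commuting graph over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dolinar, Kuzma, and Oblak proved that a matrix of size $n\ge3$ over an
algebraically closed field is at distance four from some other matrix in the
commuting graph if and only if it is nonderogatory. We remove the hypothesis on
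the field. For every field, including every finite one, and every $n\ge 3$ we
determine the matrices which are at distance at least four from some other
matrix. We also determine the infinite fields over which the graph has diameter
four.
\end{abstract}

\keywords{Matrix algebra, Centralizer, Commuting graph, Distance, Eccentricity,
Finite field.}
\subjclass[2020]{15A27, 05C50, 05C12, 15B33}

\maketitle

\section{Introduction and preliminaries}

The commutativity relation of an algebra can be recorded in a graph, and the
distance in this graph measures how far two elements are from commuting. For the
algebra $M_n(\FF)$ of $n\times n$ matrices over a field $\FF$, the vertices of the
commuting graph $\Gamma(M_n(\FF))$ are the non-scalar matrices, and two distinct
vertices are adjacent when they commute. We always assume $n\ge3$.

Most work on this graph concerns its diameter. Akbari, Mohammadian, Radjavi, and
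Raja~\cite{AMRR} proved that it is four over algebraically closed fields, and
between four and six whenever the graph is connected. Connectedness was
characterized in~\cite{ABM}. The diameter is also four over the
reals~\cite{Miguel,GOT,ShitovR} and, for even $n$, over finite
fields~\cite{DKKO}. Connected graphs of larger diameter are found
in~\cite{DGKO,DKK,Morrison,Shitov6}.

Less is known about which vertices realize large distances. Dolinar, Kuzma, and
Oblak~\cite{DKO} showed that over an algebraically closed field a matrix is at
distance four from some other matrix precisely when it is nonderogatory. The
sets of pairs at bounded distance were later studied as varieties in~\cite{EGMS}.
The proof in~\cite{DKO} needs eigenvectors and matrices without zero minors, and
over a general field neither is available.

Here we solve the problem over every field. Let $\gamma(A)$ be the number of
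nonconstant invariant factors of $A$, i.e., the largest geometric multiplicity of
an eigenvalue over $\overline{\FF}$. Call $A$ \emph{quadratic} if its minimal
polynomial has degree two. For a monic $g\in\FF[x]$ of degree $n$ put
\[
\delta(g)=\begin{cases}
\text{the least degree of an irreducible factor of }g,& g\text{ reducible},\\
n-n/\ell,& g\text{ irreducible},
\end{cases}
\]
where $\ell$ is the least degree of a field $L$ with
$\FF\subsetneq L\subseteq\FF[x]/(g)$. Finally, let
\[
\delta=\delta_n(\FF)=\max_g\delta(g).
\]
Our main result, Theorem~\ref{thm:main}, states that \emph{a non-scalar matrix $A$
is at distance at least four from some matrix if and only if
$\gamma(A)\le\delta$ and, in case $\delta=n/2$, the matrix $A$ is not quadratic.}
For algebraically closed fields $\delta=1$, which gives the theorem of~\cite{DKO}.

Note that $\delta\le n/2$ if and only if every simple extension of $\FF$ of degree
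$n$ contains a quadratic extension of $\FF$. In this case we show that the
diameter is four, so the theorem lists all matrices which attain the maximal
distance. Over infinite fields we prove that this is the only case in which the
diameter is four, and we determine the matrices with square-free characteristic
polynomial which are at distance at least five from some matrix. For
$\delta>n/2$ we do not compute the exact largest distance from every vertex.

For infinite fields the main tool is a theorem of Gerhardt~\cite{Gerhardt},
combined with Zariski density. Most of the work is needed for finite fields,
where we place no restriction on $n$ or on the size of the field. There we use
subfields of matrix algebras, as in~\cite{DGKO,DKKO}, together with a block
construction and counting. Counting invariant subspaces and subfields, and
testing against matrices with one or two irreducible blocks, are familiar ideas
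from the generation of finite classical groups, see for example~\cite{GK}.

Let us fix the notation. We identify matrices with operators on $V=\FF^n$, and
write $E_{ij}$ for the matrix units and $J_n$ for the upper-triangular nilpotent
Jordan cell. A subspace $U$ \emph{generates $V$ under $Y$} if $\sum_iY^iU=V$. The
distance in the graph is $d(A,B)$, and the \emph{eccentricity} of $A$ is
$\ecc(A)=\sup_Bd(A,B)$; both may be infinite. By $\C(A)$ and $\C(A,Y)$ we denote
the centralizer and the common centralizer of matrices, or of sets of matrices.
The dimension of $\C(A,Y)$ does not change under field extensions, and
$\C(A,Y)=\FF I$ is a Zariski open condition. If $B$ is nonderogatory, then
$\C(B)=\FF[B]$, and hence
\begin{equation}\label{eq:four}
d(A,B)\ge4\iff \C(A,Y)=\FF I\ \text{ for all non-scalar }Y\in\FF[B].
\end{equation}

We use the following case of~\cite[Theorem~1.1]{Gerhardt}. \emph{Let $K$ be an
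uncountable algebraically closed field and $n\ge3$. Suppose $A,Y\in SL_n(K)$ are
non-scalar, not both quadratic, and $\gamma(A)+\gamma(Y)\le n$. Then $A$ and some
conjugate of $Y$ generate a Zariski dense subgroup of $SL_n(K)$.}

Lastly, the number of $j$-dimensional subspaces of $\FF_q^{\,s}$ lies between
$q^{j(s-j)}$ and $c_q\,q^{j(s-j)}$, where $c_q=\prod_{i\ge1}(1-q^{-i})^{-1}$. We have
\[
c_q<3.47\ \ (q\ge2),\qquad c_q<1.17\ \ (q\ge8),\qquad c_q<1.04\ \ (q\ge32).
\]
Random choices are always uniform. A random $r$-dimensional subspace of
$\FF_q^{\,n}$ contains a given subspace of dimension $x$ with probability at most
$q^{-x(n-r)}$, and lies in a given subspace of codimension $x$ with probability at
most $q^{-xr}$.

\section{Results}

Our first three lemmas hold over an arbitrary field. The first is of a type well
known in linear control theory.

\begin{lemma}\label{lem:U}
If $\gamma(Y)\le r\le n/2$, then there is an $r$-dimensional subspace $U$ which
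generates $V$ under $Y$ and satisfies $\dim(U+YU)=2r$.
\end{lemma}

\begin{proof}
Generating subspaces of dimension $r$ exist, since $V$ is a sum of $\gamma(Y)$
cyclic subspaces. Choose one with $\dim(U+YU)$ maximal, and suppose this dimension
is less than $2r$. Then $Yu\in U$ for some nonzero $u\in U$. Also $U+YU\ne V$, so
$Y^2v\notin U+YU$ for some $v\in U$. Necessarily $v\notin\FF u$ and $Yv\notin U$.
Write $U=U_1\oplus\FF u$ with $v\in U_1$, and put $U'=U_1\oplus\FF(u+Yv)$. Then
$U'+YU'$ contains $Yv$, hence $U$, hence $YU=YU_1+\FF Yu$, and hence $Y^2v$. So
$U'$ generates $V$ and contradicts the maximality.
\end{proof}

For idempotents and square-zero matrices, statements like (i) below go back
to~\cite{AMRR}; a similar passage to the closure is used in~\cite{ShitovR}.

\begin{lemma}\label{lem:two}
Let $A,Y\in M_n(\FF)$ be non-scalar.
\begin{itemize}
\item[(i)] If $\gamma(A)+\gamma(Y)>n$, or if both are quadratic, then $d(A,Y)\le2$.
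\item[(ii)] Otherwise, if $\FF$ is infinite, $\C(A,G^{-1}YG)=\FF I$ for all $G$ in
a nonempty Zariski open subset of $GL_n(\FF)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We must show $\dim\C(A,Y)\ge2$, so we may assume $\FF=\overline\FF$. If
$\gamma(A)+\gamma(Y)>n$, subtract scalars so that the ranks of $A$ and $Y$ add up
to less than $n$. Then there are a nonzero column $v$ and a nonzero row $f$ with
$Av=Yv=0$ and $fA=fY=0$, and $vf\in\C(A,Y)$.

In the remaining case both matrices are quadratic and
$\gamma(A)=\gamma(Y)=n/2\ge2$. We may assume that $Y$ has rank $n/2$, so $Y^2=bY$
for some $b\in\FF$. Put $U=\im Y$. If $V=U\oplus AU$, then for some $a,a'\in\FF$
and some block $M$,
\[
A=\begin{bmatrix}0&a'I\\ I&aI\end{bmatrix},\qquad
Y=\begin{bmatrix}bI&M\\0&0\end{bmatrix}.
\]
Both commute with $z\oplus z$ for any non-scalar $z\in\C(M)$. By
Lemma~\ref{lem:U}, the condition $V=U\oplus AU$ holds on a nonempty open subset
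of the similarity class of $Y$. This class is irreducible, so the closed condition
$\dim\C(A,Y)\ge2$ holds on all of it.

(ii) Extend $\FF$ to an uncountable algebraically closed field $K$. After adding
and multiplying by scalars we have $A,Y\in SL_n(K)$. By Gerhardt's theorem the
open subset of $GL_n(K)$ defined by our condition is nonempty. It meets the dense
subset $GL_n(\FF)$.
\end{proof}

\begin{lemma}\label{lem:delta}
Let $B\in M_n(\FF)$ have characteristic polynomial $g$.
\begin{itemize}
\item[(i)] $B$ commutes with a non-scalar $Y$ such that $\gamma(Y)\ge n-\delta(g)$.
If $\delta(g)\le n/2$, then $B$ commutes with a quadratic matrix.
\item[(ii)] If $g$ is square-free, there is a finite set $\Omega(B)\subseteq\FF[B]$
of non-scalar matrices $Y$ with $\gamma(Y)\le n-\delta(g)$, which meets $\FF[X]$
for every non-scalar $X\in\FF[B]$.
\end{itemize}
\end{lemma}

\begin{proof}
If $\FF[Y]$ is a field of degree $\ell$, then $\gamma(Y)=n/\ell$. This proves (i)
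for irreducible $g$. Otherwise let $\pi$ be an irreducible factor of degree
$\delta(g)$. The $\FF[B]$-module $V$ has both a quotient and a submodule isomorphic
to $\FF[x]/(\pi)$, so it has an endomorphism $Y$ of rank $\delta(g)$. As $\FF[Y]$ is
not a field, it contains a non-scalar idempotent or square-zero matrix.

In (ii), $\FF[B]$ is a finite product of simple extensions of $\FF$. So it has
finitely many idempotents and finitely many subfields containing $\FF I$, and each
$\FF[X]$ is a field or contains a non-scalar idempotent. Let $\Omega(B)$ consist of
the non-scalar idempotents and one generator of each such subfield other than
$\FF I$. The idempotents have rank and nullity at least $\delta(g)$, and a
generator of degree $\ell\ge2$ has $\gamma=n/\ell\le n-\delta(g)$.
\end{proof}

From here until the end of Lemma~\ref{lem:even} we assume $\FF=\FF_q$.

\begin{lemma}\label{lem:random}
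Let $r<n/2$, let $U$ and $Y$ be as in Lemma~\ref{lem:U}, and let
$A_0\in\End(U)$. Let $T\colon V\to U\subseteq V$ be a random linear extension of
$A_0$. Then with probability greater than $1/14$ we have $\im T=U$ and
$\C(T,Y)=\FF I$.
\end{lemma}

\begin{proof}
Since $U$ generates $V\ne U+YU$, there is a functional $h$ on $V$ which vanishes on
$U+YU$ and for which $f=hY^2|_U\ne0$. Consider $M=TY|_U$ and $N=TY^2|_U$ in
$\End(U)$. The map $M$ is uniformly distributed. Choosing
$fM,fM^2,\dots,fM^r$ successively, we see that with probability
$(1-q^{-1})\prod_{i=1}^{r-1}(1-q^{-i})>1/7$ the functionals $f,fM,\dots,fM^{r-1}$
are independent and $M$ is invertible. In that case $\im T=U$, $\C(M)=\FF[M]$, and
$fz\notin\FF f$ for each non-scalar $z\in\FF[M]$.

Replacing $T$ by $T+vh$, $v\in U$, preserves $A_0$ and $M$ and replaces $N$ by
$N+vf$. A non-scalar $z\in\FF[M]$ commutes with $N+vf$ for at most one $v$, because
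it commutes with no nonzero map of the form $v'f$. Modulo scalar matrices there
are fewer than $q^{r-1}$ such $z$. So for at least half of all $v$, only scalars
commute with both $M$ and $N+vf$.

Finally, each $Z\in\C(T,Y)$ preserves $U=\im T$, and $Z|_U$ commutes with $M$ and
$N$. If $Z|_U$ is scalar then so is $Z$, since $U$ generates $V$.
\end{proof}

\begin{lemma}\label{lem:coprime}
If $\gamma(A)\le r<n/2$ and $\gcd(r,n)=1$, then $\ecc(A)\ge4$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:random} with $Y=A$ and $A_0=I$ gives an idempotent $P$ of rank $r$
with $\C(A,P)=\FF I$. Let $B$ preserve $\im P$ and $\ker P$ and have an irreducible
characteristic polynomial on each. Then
$\FF[B]\cong\FF_{q^r}\times\FF_{q^{n-r}}$. The two degrees are coprime, so no
non-scalar $Y\in\FF[B]$ generates a field. Hence $P\in\FF[Y]$, and
\eqref{eq:four} applies.
\end{proof}

We can now treat matrices of odd size.

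\begin{lemma}\label{lem:odd}
Let $n$ be odd, with least prime divisor $p$. If $\gamma(A)\le n-n/p$, then
$\ecc(A)\ge4$.
\end{lemma}

\begin{proof}
Put $k=\gamma(A)$. If $k<n/2$, apply Lemma~\ref{lem:coprime} with $r=(n-1)/2$. So
let $k>n/2$. The smallest nonconstant invariant factor of $A$ is then linear, and
after subtracting a scalar $A$ has rank $r=n-k$, where $n/p\le r<n/2$.

Identify $V$ with $\FF_{q^n}$, and for a prime $\ell\mid n$ let $L_\ell$ be its
subfield of degree $\ell$, acting by multiplication. Choose a random
$r$-dimensional $\FF$-subspace $U$, any $A_0\in\End(U)$ similar to $A|_{\im A}$, and
a random extension $T\colon V\to U$ of $A_0$. If $\im T=U$, then $T$ is similar to
$A$, because the Jordan form of an $n\times n$ matrix is determined by that of its
restriction to its image. By \eqref{eq:four}, applied to a generator $B$ of
$\FF_{q^n}$, it suffices to show that with positive probability $\im T=U$ and
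$\C(T,L_\ell)=\FF I$ for all $\ell$.

\medskip
{\bf Case $\ell=p$.} Write $L_p=\FF[Y]$. The probability that $U$ lies in some
$L_p$-hyperplane is at most $q^{n-pr}/(q^p-1)\le1/7$. The probability that $U$
contains both $u$ and $Yu$ for some $u\ne0$ is at most $q^{n-2k}/(q-1)\le1/2$. If
neither happens, Lemma~\ref{lem:random} applies. So $\im T=U$ and
$\C(T,L_p)=\FF I$ with probability at least $\frac5{14}\cdot\frac1{14}>0.025$.

\medskip
{\bf Case $\ell>p$.} Now $\ell\ge p+2\ge5$ and $n\ge p\ell\ge15$. We first count
the $T$-invariant $L_\ell$-subspaces $W$ with $0<w=\dim_\FF W\le n/2$. There are at
most $1.04\,q^{w(n-w)/\ell}$ subspaces over $L_\ell$ of this dimension. For each,
$\dim(W\cap U)=x$ has probability at most $3.47\,q^{x(w-x)-kx}$, and given such $U$,
the inclusion $TW\subseteq W$ has probability at most $q^{-(w-x)(r-x)}$. So the
expected number for a given $w$ is at most $3.61\sum_xq^{-e(x)}$, where
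\[
e(x)=wr+2x^2-x(2w+2r-n)-w(n-w)/\ell .
\]
Put $\rho=r/n\ge1/p$. From $(n-2w)(n-2r)\ge0$ we get $2w+2r-n\le4w\rho$. Since
$n\rho-2w\rho^2$ increases for $\rho\le1/2$, it follows that
\[
e(x)\ge2(x-w\rho)^2+w\Bigl(\frac np-\frac{2w}{p^2}-\frac{n-w}{\ell}\Bigr).
\]
The last bracket is affine in $w$. At $w=0$ it is at least $\ell-p\ge2$, and at
$w=n/2$ it equals
\[
\frac{n}{p\ell}\Bigl(\ell-\frac\ell p-\frac p2\Bigr)\ge\frac p2+1-\frac2p\ge\frac{11}6 .
\]
Moreover $\sum_x4^{-(x-w\rho)^2}\le2\sum_{i\ge0}4^{-i^2}<2.51$. As $w$ is a multiple
of $\ell$, the probability that such a $W$ exists for some $\ell>p$ is at most
\[
3.61\cdot2.51\sum_{\ell\ge5\text{ odd}}\frac1{2^{11\ell/6}-1}<0.02 .
\]

Suppose that no such $W$ exists, that $\im T=U$, and that $Z\in\C(T,L_\ell)$ is
non-scalar. A nonzero singular element of $\C(T,L_\ell)$ would provide a $W$ as its
kernel or image. Hence $K=\FF[Z]$ is a field. Its degree $t$ divides $n$, so
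$t\ge p$, and $U$ is a $K$-subspace. For a fixed such $Z$, the subspace $U$ is a
$K$-subspace with probability at most $2q^{-rk(1-1/t)}$. Given $U$, the $K$-linear
extensions of $A_0$, if any, form a coset of $\operatorname{Hom}_K(V/U,U)$, so $T$
is $K$-linear with probability at most $q^{-rk(1-1/t)}$. Since
$|\C(L_\ell)|=q^{n^2/\ell}$ and $rk\ge n^2(p-1)/p^2$, the probability that some $Z$
occurs is at most
\[
2\,q^{-n^2\left(2(p-1)^2/p^3-1/\ell\right)}\le 2^{1-n}.
\]
Here we used that the bracket is at least $13/135$ for $p=3$, and at least
$7/(25p)$ for $p\ge5$. The sum over all $\ell$ is at most $n2^{1-n}<0.001$.

Since $0.025>0.02+0.001$, the required $T$ exists.
\end{proof}

For $n=2m$ we use a block construction. Let $E=\FF_{q^m}$ and $\sigma(u)=u^q$.
Every element of $\End_\FF(E)$ is uniquely of the form
$\sum_{j=0}^{m-1}a_j\sigma^j$ with $a_j\in E$.

\begin{lemma}\label{lem:beta}
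Let $n=2m\ge6$, and suppose $\gamma(A)\le m$ and $A$ is not quadratic. Then there
are a subspace $U$ with $\dim U=m$ and $V=U\oplus AU$, and an identification of $U$
with $E$, such that the maps $\alpha,\beta\in\End_\FF(E)$ defined by
\begin{equation}\label{eq:beta}
A^2u=\alpha u+A\beta u,\qquad u\in U,
\end{equation}
satisfy $\beta=\sum_jb_j\sigma^j$ with $b_1\ne0$.
\end{lemma}

\begin{proof}
Take $U$ from Lemma~\ref{lem:U}. We first arrange that $\beta$ is non-scalar. If
$\beta=bI$, then $\alpha$ is non-scalar, as $A$ is not quadratic. Choose $v\in U$
and a functional $f$ on $U$ with $f(v)=0\ne f(\alpha v)$, and let
$U'=\{u+f(u)Av;\ u\in U\}$. Then $U'+AU'$ contains $v$ and $Av$, hence $U$ and
$A^2v$, and hence $AU$. So $V=U'\oplus AU'$. Suppose the map $\beta$ belonging to
$U'$ is a scalar $b'$. Then $A^2-b'A$ preserves $U'$. Applying it to
$u\in\ker f\subseteq U'$ gives $(b-b')u=f(\alpha u)v$. Since $\dim\ker f\ge2$ we get
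$b=b'$, and then $f(\alpha v)=0$, a contradiction.

In a suitable basis the non-scalar $\beta$ has a matrix $X=[x_{ij}]$ with
$x_{31}\ne0$. The alternating sum of its four conjugates by $I+aE_{12}+bE_{13}$,
$a,b\in\{0,1\}$, is $-x_{21}E_{13}-x_{31}E_{12}$, which has rank one. A rank-one map
on $E$ has the form $u\mapsto v\Tr_{E/\FF}(v'u)$ with $v,v'\ne0$, so its coefficient
at $\sigma$ is nonzero. Therefore some conjugate of $\beta$ has $b_1\ne0$.
\end{proof}

Keep this notation. Given $T\in\End_\FF(E)$ put $S=\beta-T$, and identify
$E\oplus E$ with $V$ by $(u,u')\mapsto u+Au'-Tu'$. By \eqref{eq:beta},
\[
A=\begin{bmatrix}T&\alpha+TS\\ I&S\end{bmatrix}.
\]
Let $L\subseteq E$ be a subfield of prime degree $\ell$. It defines a grading
\[
\End_\FF(E)=\bigoplus_{i\in\mathbb Z/\ell}\E_i,\qquad
\E_i=\{X;\ X\lambda=\sigma^i(\lambda)X\text{ for all }\lambda\in L\}
=\bigoplus_{j\equiv i}E\sigma^j .
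\]
We write $X_i$ for the component of $X$ in $\E_i$. For $c\in\mathbb Z/\ell$ let
$L^{(c)}=\{\diag(\lambda,\sigma^c(\lambda));\ \lambda\in L\}$.

\begin{lemma}\label{lem:block}
We have $\C(A,L^{(c)})=\FF I$, provided that
\begin{itemize}
\item[(a)] no nonzero $y\in\E_c$ satisfies $yT_i=S_iy$ for all $i\ne-c$, and
\item[(b)] no $z\in\E_0\setminus\FF$ commutes with $\beta$ and with all $T_i$,
$i\ne-c$.
\end{itemize}
Also, $\C(A,P)=\FF I$ for $P=\diag(I,0)$, provided that
\begin{itemize}
\item[(c)] no $z\in\End_\FF(E)\setminus\FF$ commutes with $\beta$ and $T$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Z=\left[\begin{smallmatrix}z&x\\y&z'\end{smallmatrix}\right]$ commute with $A$.
The first block column of $ZA=AZ$ reads
\[
zT+x=Tz+(\alpha+TS)y,\qquad yT+z'=z+Sy .
\]
If $y=0$, then $Z$ preserves $U$, and applying $Z$ to \eqref{eq:beta} shows that $z$
commutes with $\beta$. If moreover $z\in\FF$, then $Z$ is scalar, because $V=U+AU$.

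Suppose $Z$ commutes with $L^{(c)}$. Then $z,z'\in\E_0$, $y\in\E_c$, and
$x\in\E_{-c}$. The components of nonzero degree in the second equation give
$yT_i=S_iy$ for $i\ne-c$, so $y=0$ by (a). The first equation now gives $zT_i=T_iz$
for $i\ne-c$, so $z\in\FF$ by (b). If instead $Z$ commutes with $P$, then $x=y=0$
and $zT=Tz$, so $z\in\FF$ by (c).
\end{proof}

When $m$ is even or prime we will be able to take $T\in E$. The other values of
$m$ require a separate argument.

\begin{lemma}\label{lem:composite}
Let $m$ be odd and composite. Then the identification of $U$ with $E$ and the map
$T$ can be chosen so that {\rm(a)} and {\rm(b)} hold for all $\ell$ and $c$, and
{\rm(c)} holds.
\end{lemma}

\begin{proof}
Choose the identification at random, so that $\beta$ is a random conjugate of a
non-scalar map. Independently, choose $T$ at random among the maps with irreducible
characteristic polynomial. For a prime $\ell\mid m$ write $Q=q^\ell\ge8$ and
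$s=m/\ell$. Then $s\ge3$ is odd and $|\E_i|=Q^{s^2}$.

We compare $T$ with an \emph{unrestricted} random element of $\End_\FF(E)$, whose
components $T_i$ are independent and uniform. There are at least
$(q^m-2q^{m/3})/m\ge31q^m/(32m)$ monic irreducible polynomials of degree $m$, and
each belongs to $|GL_m(\FF)|/(q^m-1)$ maps. Since $3.47\cdot32/31<4$,
\begin{equation}\label{eq:4m}
\text{any event has at most $4m$ times its unrestricted probability.}
\end{equation}

If the event depends only on $T|_W$ for a fixed subspace $W$ of dimension
$w\le(m-3)/2$, then the factor $4m$ can be replaced by $1.14$. Indeed, we may assume
$T=G^{-1}\theta G$, where $\theta$ is a fixed generator of $E$ and $G$ is random
invertible. Fix $\tau\colon W\to E$, and let $W'=W+\tau W$ have dimension
$w'\le m-3$. Then $T|_W=\tau$ means that $G\tau u=\theta Gu$ for $u$ in a basis of
$W$. These are $w$ linear equations over $E$ for
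$G|_{W'}\in\operatorname{Hom}_\FF(W',E)$. They are independent, since $\theta$ is not
an eigenvalue of any $w\times w$ matrix over $\FF$. So they have $q^{m(w'-w)}$
solutions, while there are at least
$q^{mw'}\prod_{i\ge4}(1-2^{-i})>0.88\,q^{mw'}$ injective maps $W'\to E$. Thus
$T|_W=\tau$ has probability at most $1.14\,q^{-mw}$, as claimed.

We now bound the probabilities of four events. In the first three, $\beta$ is
regarded as fixed.

\medskip
{\bf Event 1.} \emph{For some $\ell$ and $c$, a subspace $W$ over $L$ of dimension
$j$, $0<j<s/2$, is invariant under all $T_i$, $i\ne-c$, or under all $S_i$,
$i\ne-c$.}

For a given $W$, each alternative depends only on $T|_W$ and has unrestricted
probability $Q^{-(\ell-1)j(s-j)}$. Also $2\dim_\FF W\le m-\ell$. The numbers $j(s-j)$
are distinct and at least $2$, so Event~1 has probability at most
\[
\sum_\ell2\ell\cdot1.14\cdot1.17\sum_{0<j<s/2}Q^{-(\ell-2)j(s-j)}
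\le\sum_{\ell\ge3\text{ odd}}3.05\,\ell\,2^{-2\ell(\ell-2)}<0.15 .
\]

{\bf Event 2.} \emph{For some $\ell$ and $c\ne0$, an invertible $y$ violates
{\rm(a)}.}

The equations in (a) can be written as
\begin{equation}\label{eq:y}
yT_i+T_iy=\beta_iy,\qquad i\ne-c .
\end{equation}
The kernel of $X\mapsto yX+Xy$ on $\E_i$ is the fixed space of
$X\mapsto-y^{-1}Xy$. This map is semilinear for a generator of the Galois group of
$L$ over $\FF$, so its fixed space has $\FF$-dimension at most $\dim_L\E_i=s^2$.
Hence for a fixed $y$ the unrestricted probability of \eqref{eq:y} is at most
$q^{-(\ell-1)^2s^2}$. There are at most $q^{\ell s^2}$ maps $y$. By \eqref{eq:4m},
Event~2 has probability at most
\[
\sum_\ell4\ell s(\ell-1)\,2^{-(\ell^2-3\ell+1)s^2}<0.15 .
\]

{\bf Event 3.} \emph{For some $\ell$ we have $\beta\notin\E_0$, and an invertible $y$
violates {\rm(a)} with $c=0$.}

Now $y\in\E_0\cong M_s(L)$. The $i$th equation in \eqref{eq:y} has unrestricted
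probability at most $Q^{h_i-s^2}$, where $h_i$ is the $L$-dimension of the space of
intertwiners between $y$ and $y'=-\sigma^iy\sigma^{-i}$. The map $y'$ has the Jordan
structure of $y$, with each eigenvalue $\nu$ replaced by $-\nu^{q^i}$. If
$a_t(y,\nu)$ counts the Jordan cells of $y$ at $\nu$ of size at least $t$, then the
Frobenius formula gives
\[
h_i=\sum_{\nu,t}a_t(y,\nu)\,a_t(y',\nu).
\]
We use two of the $\ell-1$ equations.

If all geometric multiplicities of $y$ are below $s/2$, then $h_i\le s(s-1)/2$.
These $y$ together contribute at most $Q^{s^2-s(s+1)}=Q^{-s}$.

Otherwise $y-\lambda$ has rank $j<s/2$ for some nonzero $\lambda\in L$. Given
$\lambda$ and $j$, there are at most $1.17\,Q^{j(2s-j)}$ such $y$. One of the numbers
$a_t(y,\nu)$ is $a_1(y,\lambda)=s-j$, and the others add up to $j$. Hence
\[
h_i\le(s-j)^2+j^2,\qquad\text{and}\qquad
h_i\le2j(s-j)\ \text{ if }\lambda+\sigma^i(\lambda)\ne0 .
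\]
The second bound is smaller than the first. Since $\ell$ is odd, it applies unless
$\lambda\in\FF$ and $q$ is even. In this exceptional case we may rescale $y$ so that
$\lambda=1$, and $j=0$ is impossible, since \eqref{eq:y} would give $\beta\in\E_0$.
So for a given $\ell$ the unrestricted probability is at most
\[
Q^{-s}+Q^{1-2s^2}+1.17\,(1+Q^{-1})\sum_{0<j<s/2}Q^{-j(2s-3j)}\le sQ^{-s},
\]
where we used $j(2s-3j)\ge s$. By \eqref{eq:4m}, Event~3 has probability at most
\[
\sum_\ell4\ell s^2Q^{-s}\le\sum_{\ell\ge3\text{ odd}}36\,\ell\,2^{-3\ell}<0.22 .
\]

For the last event, let $D_{\ell,c}$ be the algebra of all $z\in\E_0$ which commute
with every $T_i$, $i\ne-c$.

\medskip
{\bf Event 4.} \emph{The map $\beta$ commutes with a subfield $K$ of prime degree
over $\FF$ in $E$, in $\FF[T]$, or in some $D_{\ell,c}$ which is a field.}

Fix $T$ and one such $K=\FF[\kappa]$. Its degree $t$ divides $m$, so $t\le m/3$.
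Instead of conjugating $\beta$ at random we may conjugate $\kappa$. Fix $v$ with
$\beta v\notin\FF v$. Then $\beta v\in Kv$ with probability $(q^t-q)/(q^m-q)$.
Otherwise, given $Kv$ and the action of $\kappa$ on it, the vector $\kappa\beta v$ is
uniformly distributed outside $Kv+\FF\beta v$. So it equals $\beta\kappa v$ with
probability at most $1/(q^m-q^{t+1})$. Thus $\beta$ commutes with $K$ with
probability at most $2q^{t-m}\le2^{1-2m/3}$. There are at most $5$ fields $K$ if
$m=9$, and at most $(2+\sum_{\ell\mid m}\ell)\log_3m\le m\log_3m$ if $m\ge15$. Hence
Event~4 has probability less than $0.16$.

\medskip
The four bounds add up to less than one, so we can avoid all four events. Suppose a
singular $y\ne0$ violates (a). Its kernel is invariant under the $T_i$ and its image
under the $S_i$, $i\ne -c$, and one of the two has $L$-dimension below $s/2$. This
is Event~1. An invertible $y$ is excluded by Events~2 and~3, since avoiding
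Event~4 gives $\beta\notin\E_0$. This proves (a). In the same way $D_{\ell,c}$ has no
nonzero singular elements, so it is a field by Wedderburn's theorem. Since also
$\C(T)=\FF[T]$ is a field, a failure of (b) or (c) would give Event~4.
\end{proof}

\begin{lemma}\label{lem:even}
Let $n=2m$. If $\gamma(A)\le m$ and $A$ is not quadratic, then $\ecc(A)\ge4$.
\end{lemma}

\begin{proof}
{\bf Case $m=2$.} If $\gamma(A)=1$, use Lemma~\ref{lem:coprime} with $r=1$.
Otherwise the invariant factors have degrees $1$ and $3$, so we may assume that $A$
has rank two and $A|_{\im A}$ is non-scalar. Identify $V$ with $\FF_{q^4}$, let
$L=\FF[\lambda]$ be its quadratic subfield, and let $U$ be the $\FF$-span of an
$L$-basis. Choose $A_0\in\End(U)$ similar to $A|_{\im A}$, and an invertible
$M\in\End(U)$ which does not commute with $A_0$. The map
$T(u+\lambda u')=A_0u+Mu'$, $u,u'\in U$, is similar to $A$. If $Z\in\C(T,L)$, then $Z$
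preserves $U$, and $Z|_U$ commutes with $A_0$ and $M$. A non-scalar $2\times2$ matrix
has a commutative centralizer, so $Z|_U$, and hence $Z$, is scalar. Now apply
\eqref{eq:four} to a generator of $\FF_{q^4}$.

\medskip
For $m\ge3$ we use Lemma~\ref{lem:beta}. We claim there is a generator $\theta$ of
$E$ such that, for every subfield $L$ of prime degree $\ell$,
\begin{equation}\label{eq:theta}
(1+\sigma^{-1})\Tr_{E/L}(\theta)\ne\tr_L\beta_0 ,
\end{equation}
where $\tr_L$ is the trace of an $L$-linear map. Indeed, the kernel of
$1+\sigma^{-1}$ has at most $q$ elements. So the proportion of $\theta\in E$ which
violate \eqref{eq:theta} or do not generate $E$ is at most
$\sum_{\ell\mid m}(2^{1-\ell}+2^{m/\ell-m})$. This is at most $15/16$ for
$3\le m\le7$, and less than $5/6+1/8$ for $m\ge8$.

Consider $T=\theta$, so that $T_0=\theta$ and $T_i=0$ for $i\ne0$. An element
$z\in E$ which commutes with $\beta$ satisfies $zb_1=b_1\sigma(z)$, so $z\in\FF$. As
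$\C(\theta)=E$, this gives (c), and also (b) whenever $c\ne0$. Moreover, (a) holds
for $c=-1$. For if $0\ne y\in\E_{-1}$ and $y\theta=S_0y$, then $\ker y$ is
$\theta$-invariant, so $y$ is invertible. Taking $L$-traces in
$y\theta y^{-1}=\beta_0-\theta$ contradicts \eqref{eq:theta}.

\medskip
{\bf Case $m\ge4$ even.} Take $T=\theta$, and let $a\in E$ act on $V=E\oplus E$ as
$\diag(a,\sigma^{-1}(a))$. This two-dimensional $E$-space can be identified with
$\FF_{q^n}$. Let $B$ be the multiplication by a generator of that field. Every prime
divisor of $n$ divides $m$, so for each non-scalar $Y\in\FF[B]$ the field $\FF[Y]$
contains some $L^{(-1)}$. By Lemma~\ref{lem:block} and \eqref{eq:four},
$d(A,B)\ge4$.

\medskip
{\bf Case $m$ odd.} We can arrange (a) and (b) for all $\ell$ and $c$, together with
(c). For composite $m$ this is Lemma~\ref{lem:composite}. For prime $m$ take
$T=\theta$. Then $\E_0=E$, so (b) holds for $c=0$ as well. For $c\ne-1$ the equation
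with $i=1$ in (a) reads $0=b_1\sigma y$, and forces $y=0$.

Let $B=\diag(\theta_1,\theta_2)$, where $\theta_1,\theta_2$ are generators of $E$
with different minimal polynomials; they exist since $m\ge3$. Then $B$ is
nonderogatory and $\FF[B]=E\times E$. For a non-scalar $Y\in\FF[B]$, the algebra
$\FF[Y]$ either contains $P$, or is a field and contains some $L^{(c)}$. Again
Lemma~\ref{lem:block} and \eqref{eq:four} give $d(A,B)\ge4$.
\end{proof}

We are now ready for the classification.

\begin{theorem}\label{thm:main}
Let $\FF$ be any field, let $n\ge3$, and let $\delta=\delta_n(\FF)$. For a non-scalar
$A\in M_n(\FF)$ the two conditions below are equivalent.
\begin{itemize}
\item[(i)] $d(A,B)\ge4$ for some non-scalar $B\in M_n(\FF)$.
\item[(ii)] $\gamma(A)\le\delta$, and if $\delta=n/2$ then $A$ is not quadratic.
\end{itemize}
All other non-scalar matrices have eccentricity exactly three. If $\delta\le n/2$,
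then $\Gamma(M_n(\FF))$ has diameter four.
\end{theorem}

\begin{proof}
$\neg$(ii)$\Longrightarrow\neg$(i). Let $B$ be arbitrary. If $\gamma(A)>\delta$, then
by Lemma~\ref{lem:delta}(i) it commutes with a non-scalar $Y$ such that
$\gamma(A)+\gamma(Y)>n$. If $\delta=n/2$ and $A$ is quadratic, then $B$ commutes
with a quadratic $Y$. In both cases $d(A,Y)\le2$ by Lemma~\ref{lem:two}(i), so
$d(A,B)\le3$.

(ii)$\Longrightarrow$(i). If $\FF$ is finite, then $\delta=n-n/p$, where $p$ is the
least prime divisor of $n$. So Lemmas~\ref{lem:odd} and~\ref{lem:even} apply.

Let $\FF$ be infinite, and choose $g$ with $\delta(g)=\delta$. Replacing its
irreducible factors $\pi_i(x)$ by suitable translates $\pi_i(x+a_i)$, we may assume
that $g$ is square-free. Let $B$ be its companion matrix. Every $Y\in\Omega(B)$
satisfies $\gamma(A)+\gamma(Y)\le n$. If $A$ is quadratic, then $\gamma(A)\ge n/2$,
so $\delta>n/2$ by (ii). Then $\FF[B]$ is a field without quadratic subfields, and
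no $Y\in\Omega(B)$ is quadratic. Thus Lemma~\ref{lem:two}(ii) applies to each $Y$.
Finitely many nonempty open subsets of $GL_n(\FF)$ have a common point $G$, and
$d(A,G^{-1}BG)\ge4$ by \eqref{eq:four}.

Next, $\ecc(A)\ge3$ for every non-scalar $A=[a_{ij}]$. Indeed, after a conjugation
$a_{n1}\ne0$. Up to adding and multiplying by scalars, a non-scalar $Z\in\C(J_n)$ is
$J_n^{\,j}$ plus higher powers of $J_n$, where $1\le j<n$. The entry $(n-j,1)$ of $ZA$
is $a_{n1}$, whereas the first column of $AZ$ vanishes. Hence $d(A,J_n)\ge3$.

Finally, if $\delta\le n/2$, then every matrix commutes with a quadratic one, so the
diameter is at most four by Lemma~\ref{lem:two}(i). It equals four because
nonderogatory matrices satisfy (ii).
\end{proof}

The theorem shows exactly how far the characterization from~\cite{DKO} extends
unchanged.

\begin{corollary}
The matrices of eccentricity at least four are precisely the nonderogatory ones if
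and only if every polynomial of degree $n$ over $\FF$ has a root in $\FF$.
\end{corollary}

\begin{proof}
The second condition says that $\delta=1$, and then (ii) says that $\gamma(A)=1$. If
$\delta\ge2$, the derogatory matrix $J_{n-1}\oplus0$ satisfies (ii).
\end{proof}

Over infinite fields the same number $\delta$ also governs the distance five.

\begin{theorem}
Let $\FF$ be infinite, and let $A\in M_n(\FF)$ have a square-free characteristic
polynomial $f$. Then $\ecc(A)\ge5$ if and only if $\delta>n/2$ and
$\delta(f)+\delta\ge n$. In particular, $\Gamma(M_n(\FF))$ has diameter four if and
only if every simple extension of $\FF$ of degree $n$ contains a quadratic extension
of $\FF$.
\end{theorem}

\begin{proof}
If $\delta\le n/2$, the diameter is four. If $\delta(f)+\delta<n$, then for any $B$
Lemma~\ref{lem:delta}(i) gives non-scalar $X\in\C(A)$ and $Y\in\C(B)$ with
$\gamma(X)+\gamma(Y)>n$. So $d(X,Y)\le2$ and $d(A,B)\le4$.

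Conversely, assume both inequalities, and let $B$ be the companion matrix of a
polynomial $g$ with $\delta(g)=\delta$. Since $\delta>n/2$, this polynomial is
irreducible and $\Omega(B)$ contains no quadratic matrix. Also
$\gamma(X)+\gamma(Y)\le n$ for all $X\in\Omega(A)$ and $Y\in\Omega(B)$. By
Lemma~\ref{lem:two}(ii), a single $G$ gives $\C(X,G^{-1}YG)=\FF I$ for all these
pairs, and hence for all non-scalar $X\in\FF[A]$ and $Y\in\FF[B]$. Thus
$d(A,G^{-1}BG)\ge5$. For the last statement take $f=g$.
\end{proof}

We end by evaluating the criterion for the reals and for finite fields.

\begin{example}
Over $\mathbb R$ we have $\delta=1$ for odd $n$ and $\delta=2$ for even $n$. So the
maximal distance is attained exactly by the nonderogatory matrices if $n$ is odd,
and exactly by the non-quadratic matrices with $\gamma(A)\le2$ if $n$ is even. Over
a finite field and for even $n$, it is attained exactly by the non-quadratic
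matrices with $\gamma(A)\le n/2$.

Now let $\FF$ be any finite field and $n=p^2$, with $p$ an odd prime. Let $A'$ have
an irreducible characteristic polynomial, and let $A$ generate the subfield of
degree $p$ in $\FF[A']$. Since $\gamma(A)=p\le p^2-p=\delta$,
Theorem~\ref{thm:main} gives $B$ with $d(A,B)\ge4$. Every non-scalar $X\in\C(A')$
satisfies $\C(X)\subseteq\C(A)$, so $d(A',B)\ge5$. Thus the diameter is at least
five, as was shown for $M_9(\FF_2)$ in the preprint version of~\cite{DKO} and for
sufficiently large finite fields in~\cite{DKK}. We do not know in general whether
it is five or six.
\end{example}

\begin{thebibliography}{99}

\bibitem{ABM} S. Akbari, H. Bidkhori, A. Mohammadian,
\emph{Commuting graphs of matrix algebras}, Comm. Algebra 36 (2008), 4020--4031.

\bibitem{AMRR} S. Akbari, A. Mohammadian, H. Radjavi, P. Raja,
\emph{On the diameters of commuting graphs}, Linear Algebra Appl. 418 (2006),
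161--176.

\bibitem{DGKO} G. Dolinar, A. Guterman, B. Kuzma, P. Oblak,
\emph{Commuting graphs and extremal centralizers}, Ars Math. Contemp. 7 (2014),
453--459.

\bibitem{DKO} G. Dolinar, B. Kuzma, P. Oblak,
\emph{On maximal distances in a commuting graph}, Electron. J. Linear Algebra 23
(2012), 243--256; arXiv:1009.5543.

\bibitem{DKK} D. Dol\v{z}an, D. Kokol Bukov\v{s}ek, B. Kuzma,
\emph{On the lower bound for diameter of commuting graph of prime-square sized
matrices}, Filomat 32 (2018).

\bibitem{DKKO} D. Dol\v{z}an, D. Kokol Bukov\v{s}ek, B. Kuzma, P. Oblak,
\emph{On diameter of the commuting graph of a full matrix algebra over a finite
field}, Finite Fields Appl. 37 (2016), 36--45.

\bibitem{EGMS} M. Elyze, A. Guterman, R. Morrison, K. \v{S}ivic,
\emph{Higher-distance commuting varieties}, arXiv:1811.09553.

\bibitem{Gerhardt} S. Gerhardt,
\emph{Topological generation of special linear groups}, J. Algebra 572 (2021);
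arXiv:1801.10065.

\bibitem{GOT} J. M. Grau, A. Oller-Marc\'en, C. Tasis,
\emph{On the diameter of the commuting graph of the full matrix ring over the real
numbers}, arXiv:1412.0541.

\bibitem{GK} R. M. Guralnick, W. M. Kantor,
\emph{Probabilistic generation of finite simple groups}, J. Algebra 234 (2000),
743--792.

\bibitem{Miguel} C. Miguel,
\emph{A note on a conjecture about commuting graphs}, arXiv:1301.2147.

\bibitem{Morrison} R. Morrison,
\emph{Commuting graphs of $p$-adic matrices}, arXiv:2407.13848.

\bibitem{ShitovR} Y. Shitov,
\emph{Diameter of the commuting graph of $\mathbb R^{n\times n}$}, arXiv:1501.00167.

\bibitem{Shitov6} Y. Shitov,
\emph{A matrix ring with commuting graph of maximal diameter}, J. Combin. Theory
Ser. A 141 (2016), 127--135.

\end{thebibliography}

\end{document}
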